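\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Tor}{\operatorname{Tors}}
\begin{document}
\title{The moduli of Campedelli double planes and of Godeaux surfaces with an involution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We classify the Campedelli double planes with $p_g=q=0$ and $K^2=1$, and then all numerical Godeaux surfaces with an involution. Campedelli \cite{Ca} proposed to construct such a surface as a double plane. The branch curve has degree ten, with a quadruple point and five infinitely near triple points, the six points not lying on a conic. The lines through the quadruple point give a fibration of genus two. Conversely, if the singular points may be infinitely near, every genus two fibration on a numerical Godeaux surface arises in this way (see \cite[\S6]{CCM}). So by a \emph{Campedelli double plane} we mean a numerical Godeaux surface $S$ with a genus two fibration $f:S\to\PP^1$. Werner \cite{W1} found one with $\Tor S\cong\Z/2$ by a computer calculation.

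\begin{theorem}\label{T1}
The moduli space of Campedelli double planes has exactly five connected components $\cC_1,\dots,\cC_5$. Each is irreducible and rational of dimension four, and $\cC_n$ consists of the double planes with $\Tor S\cong\Z/n$.
\end{theorem}

\begin{theorem}\label{T2}
The moduli space of pairs $(X,\sigma)$, where $X$ is the canonical model of a numerical Godeaux surface and $\sigma$ is an involution, has exactly six connected components. All are irreducible, and they are distinguished by the torsion group and the action of $\sigma$ on it:
\[
\begin{array}{l|cccccc}
\text{torsion}&0&\Z/2&\Z/3&\Z/4&\Z/5&\Z/4\\
\text{action}&-1&-1&-1&-1&-1&+1\\
\text{dimension}&4&5&4&5&4&6
\end{array}
\]
The first five are rational. The Campedelli double planes fill the components of dimension four and form a divisor in each component of dimension five.
\end{theorem}

Campedelli double planes were known with torsion $\Z/4$ \cite{OP,W1}, with torsion $\Z/5$ (Stagnaro; see \cite{Mu}), and without torsion \cite{CG,DW}. Werner \cite{W2} placed her example in a four-dimensional family. Following Keum and Lee \cite{KL}, Calabri, Ciliberto and Mendes Lopes \cite{CCM} showed that every involution is of Campedelli, Du Val or Enriques type. They found five-dimensional families of Du Val type with torsion $\Z/2$ and $\Z/4$, but did not determine the components. The last column of Theorem \ref{T2} is due to Mendes Lopes and Pardini \cite{MP}. Dias and Rito \cite{DR} proved that the moduli space of all surfaces with torsion $\Z/2$ is irreducible and unirational. We do not use their result, which does not describe the involutions.

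For torsion of order at least three, Maggiolo \cite{Ma} computed automorphism groups from Reid's equations \cite{R1}. For orders four and five our results overlap with his. His introduction says that surfaces with torsion $\Z/3$ have no nontrivial automorphisms, and the family $\cA_3$ below contradicts that statement. Surfaces with torsion $\Z/3$ and an involution also appear in Reid's notes \cite{R2}.

Our method is that of Catanese and Pignatelli \cite{CP}, who used their structure theorem for genus two fibrations to study surfaces with $p_g=q=1$. The equations \eqref{E12} are similar to the quadrics of Schreyer and Stenger \cite{SS}. No computer is needed. Of the known Campedelli double planes we use only the one without torsion.

We work over $\mathbb{C}$, and moduli spaces are reduced. A \emph{numerical Godeaux surface} is a minimal surface $S$ of general type with $p_g=q=0$ and $K^2=1$, and $\Tor S$ is the torsion subgroup of its Picard group. We use the following results of Miyaoka and Reid \cite{Mi,R1} (see \cite[4.1, 4.2]{CCM}).
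\begin{itemize}
\item $\Tor S$ is cyclic of order at most five.
\item $|3K|$ has no fixed part. It has $0$, $1$ or $2$ base points according as the order of $\Tor S$ is at most two, three or four, or five.
\item If $h^0(D)\ge2$, then $K\cdot D\ge2$.
\end{itemize}
The base points may be counted after contracting $(-2)$-curves. The torsion group, with the action of an involution on it, is locally constant in families of surfaces with rational double points.

\section{The double plane construction}

Let $(S,f)$ be a Campedelli double plane, $M$ a fibre, and $m_0,m_1$ coordinates on $\PP^1$. Set $R_j=f_*\cO(jK)$. Since $\chi=1$ and $p_g=0$, we have $R_1\cong\cO(-1)^2$. Choose a basis $v_0,v_1$ of $H^0(K+M)$. Let $X$ be obtained from $S$ by contracting the $(-2)$-curves in the fibres.

In this situation the structure theorem \cite[Theorem 4.13]{CP} reads as follows. The multiplication map $\Phi:S^2R_1\to R_2$ is injective, and its cokernel is the structure sheaf of a divisor of degree five. The surface $X$ is defined by
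\[
v_iv_j=\Phi_{ij},\qquad \rho^2=B .
\]
Here $\rho\in H^0(3K-M)$ is anti-invariant under the hyperelliptic involution, and $B$ is a section of $6K-2M$ on the conic bundle
\[
\Sigma=\{F=0\}\subset\PP(R_2),\qquad F=\Phi_{00}\Phi_{11}-\Phi_{01}^2 .
\]
The double cover $X\to\Sigma$ is branched along $B$ and at the finitely many points where all $\Phi_{ij}$ vanish. We call these points \emph{vertices}. Conversely, $(\Phi,B)$ comes from a relatively minimal genus two fibration with $\chi=K^2=1$ and $p_g=0$ exactly when it is \emph{admissible}, which means:
\begin{itemize}
\item[(a)] $\det\Phi\ne0$, and $\Phi$ has rank at least two at every point of $\PP^1$;
\item[(b)] $B$ vanishes at no vertex;
\item[(c)] $\Sigma$ and $X$ have at most rational double points.
\end{itemize}
These conditions are open. Two fibrations are isomorphic exactly when their data differ by changes of coordinates and a scaling of $B$.

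Since $h^0(2K)=2$ and $h^1(2K)=0$, the bundle $R_2$ is $\cO^2\oplus\cO(-1)$ or $\cO(1)\oplus\cO(-1)^2$. In the second case there is a section $x$ of $2K-M$, and its divisor $Z$ has $K\cdot Z=0$. Then
\[
H^0(6K-2M)=H^0(2K+2Z)=x^2H^0(2K),
\]
so $x^2$ divides $\rho^2$. This is impossible, because on a smooth fibre $\rho^2$ is a sextic in $v_0,v_1$ with distinct roots. Hence $R_2=\cO^2\oplus\cO(-1)$, with generators $x_0,x_1\in H^0(2K)$ and $w\in H^0(2K+M)$. Conversely, admissible data with this $R_2$ give $P_2=2$ and $K^2=1$. As in \cite{W1}, the surface is then of general type and minimal.

Thus $\Phi_{ij}$ is the sum of $w$ times a linear form in $m$ and a form of bidegree $(2,1)$ in $(m,x)$. Write $F=F_2w^2+F_1w+F_0$, where $F_i$ has bidegree $(4-i,2-i)$. Consider the sequence
\[
0\to R_2(-6)\xrightarrow{\ F\ }S^3R_2(-2)\to f_*\cO_\Sigma(6K-2M)\to0 .
\]
The middle term has no sections, so $B$ corresponds to a nonzero class $\Theta\in H^1(R_2(-6))$ with $F\Theta=0$. By Serre duality $\Theta=\lambda w+\Lambda$. Here $\lambda$ is a linear functional on quintics in $m$, and $\Lambda$ is a linear map from quartics in $m$ to linear forms in $x$. The equation $F\Theta=0$ says that, for all forms $g_i$ of degree $i$ in $m$,
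\begin{equation}\label{lin}
\begin{aligned}
\lambda(F_2g_3)&=0,&\Lambda(F_2g_2)+\lambda(F_1g_2)&=0,\\
\Lambda(F_1g_1)+\lambda(F_0g_1)&=0,&\Lambda(F_0)&=0 .
\end{aligned}
\end{equation}
Put $\lambda_k=\lambda(m_0^{5-k}m_1^k)$, $\Lambda_k=\Lambda(m_0^{4-k}m_1^k)$, $\Lambda_5=0$, and $\Theta_k=\lambda_kw+\Lambda_k$. In the chart $m_0=1$, $m_1=m$, the class $\Theta$ is the \v{C}ech cocycle $\sum\Theta_km^{-k-1}$, and $B$ is the part of $F\Theta$ that is polynomial in $m$. If $F=\sum F^{(j)}m^j$, then in particular
\begin{equation}\label{B0}
B|_{m=0}=\sum_{k=0}^3F^{(k+1)}\Theta_k .
\end{equation}

\begin{lemma}\label{dim}
Every irreducible component of the moduli space of Campedelli double planes has dimension at least four.
\end{lemma}

\begin{proof}
The pair $(\Phi,[\Theta])$ varies in $\mathbb{C}^{24}\times\PP^{15}$ subject to the $4+6+6+4=20$ equations \eqref{lin}. The group $GL_2\times GL_2\times\operatorname{Aut}R_2$ of coordinate changes has dimension $17$, and a two-dimensional subgroup of scalings acts trivially. This leaves at least $24+15-20-15=4$ moduli.
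\end{proof}

Modulo these two scalings, admissible data have finite stabilizers, since $\operatorname{Aut}S$ is finite. We use this in the dimension counts below.

\section{The branch curve}

We now solve \eqref{lin}. The coefficient of $w$ in $\Phi$ is a linear map $L$ from quadrics in $v$ to linear forms in $m$. It is nonzero by (a).

\begin{claim}
The map $L$ has rank two.
\end{claim}

\begin{proof}
Otherwise we may assume that its image is spanned by $m_1$, and then $x=m_1=0$ is a vertex. If $F_2=0$, then $B$ vanishes wherever $x=0$, contrary to (b). If $F_2\ne0$, choose coordinates so that $v_0v_1=m_1w+cm_0^2$ and $w$ does not occur in $v_0^2$ or $v_1^2$. Let $a$ and $p$ be the coefficients of $m_0^2$ in $v_0^2$ and $v_1^2$.

Now $\lambda_k=0$ for $k\ge2$, and $B=-\lambda_1w^3$ at the vertex, so $\lambda_1\ne0$. Taking $g_2=m_0^2$ and $g_1=m_1$ in \eqref{lin} gives
\[
\Lambda_2=-2\lambda_1c,\qquad 2c\Lambda_2+\lambda_1(c^2-ap)=0 .
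\]
Hence $ap=-3c^2$, and the linear forms $a,c,p$ span a space of dimension at most one. This contradicts (a) at $m_1=0$.
\end{proof}

So we may assume that the kernel of $L$ is spanned by $v_0v_1$ or by $v_0^2$.

\subsection*{Case I: the kernel is spanned by $v_0v_1$}
After adding to $w$ a bilinear form in $m$ and $x$, we have
\begin{equation}\label{nfI}
\begin{aligned}
v_0^2&=m_1w+am_0^2+a'm_1^2,\\
v_0v_1&=cm_0^2+em_0m_1+dm_1^2,\\
v_1^2&=m_0w+b'm_0^2+bm_1^2,
\end{aligned}
\end{equation}
where the seven coefficients are linear forms in $x$. By (a), neither $(a,c)$ nor $(b,d)$ is $(0,0)$. Here $F_2=m_0m_1$ and
\begin{align*}
F_1&=am_0^3+b'm_0^2m_1+a'm_0m_1^2+bm_1^3,\\
F_0&=(ab'-c^2)m_0^4-2ce\,m_0^3m_1+(ab+a'b'-e^2-2cd)m_0^2m_1^2\\
&\qquad-2de\,m_0m_1^3+(a'b-d^2)m_1^4 .
\end{align*}
Set $\mu=\lambda_0$ and $\nu=\lambda_5$. Then \eqref{lin} says that $\lambda_1=\dots=\lambda_4=0$, that $(\Lambda_1,\Lambda_2,\Lambda_3)=(-\mu a,0,-\nu b)$, and that
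\begin{gather}
a\Lambda_0=\mu c^2+\nu b^2,\qquad b\Lambda_4=\mu a^2+\nu d^2,\label{E12}\\
(ab'-c^2)\Lambda_0+(a'b-d^2)\Lambda_4+2e(\mu ac+\nu bd)=0.\label{E3}
\end{gather}

\begin{claim}
The forms $a,b$ are independent, and $\mu\nu\ne0$.
\end{claim}

\begin{proof}
Suppose that $a,b$ are dependent. We show that $a,b,c,d$ have a common zero in $\PP^1$. If $\mu\nu\ne0$, this follows from \eqref{E12}.

If only one of $\mu,\nu$ vanishes, we may assume by symmetry that it is $\nu$. Then \eqref{E12} shows that $a\ne0$, that $b,c,\Lambda_0,\Lambda_4$ are multiples of $a$, and that $\Lambda_4\ne0$. Reducing \eqref{E3} modulo $a^2$ shows that $d$ is a multiple of $a$.

If $\mu=\nu=0$, we may assume $\Lambda_0\ne0$. Then $a=0$ and $c\ne0$, so $\Lambda_4\ne0$ by \eqref{E3}, and $b=0$. Now $c^2\Lambda_0+d^2\Lambda_4=0$, so $c$ and $d$ are proportional.

Over the common zero, the point $m=0$, $w=-b'$ is a vertex. There $F^{(1)}=w^2+b'w-2ce$ and $\Theta_1,\Theta_2,\Theta_3$ all vanish. So $B$ vanishes by \eqref{B0}, contrary to (b).

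Thus $a,b$ are independent. If one of $\mu,\nu$ vanishes, \eqref{E12} now gives $\Theta=0$.
\end{proof}

Use $a,b$ as the coordinates $x$. On the fibre $m=-k^2$ we have $(v_0+kv_1)^2=\Gamma(k)$, where
\[
\Gamma(k)=a+2ck+b'k^2-2ek^3+a'k^4+2dk^5+bk^6 .
\]
The coordinate changes preserving the form of \eqref{nfI} act on this sextic through $GL_2(x)$ and the substitutions $k\mapsto tk^{\pm1}$. By \eqref{E12}, $c$ is a nonzero multiple of $b$ modulo $a$. We may therefore arrange that $c\equiv b \pmod a$ and $\mu=1$. Then $\nu=-1$, and \eqref{E12} gives
\[
c=b+\gamma a,\quad d=\epsilon a+\delta b,\quad
\Lambda_0=\gamma(\gamma a+2b),\quad \Lambda_4=-\delta(\delta b+2\epsilon a),
\]
with $\epsilon=\pm1$. The substitutions that remain form a dihedral group of order ten. It preserves $\epsilon$, and acts by $(\gamma,\delta)\mapsto(t\gamma,\delta/t)$ with $t^5=1$ and by $(\gamma,\delta)\mapsto(\delta/t,t\gamma)$ with $t^5=\epsilon$.

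Put $P=a\Lambda_0=c^2-b^2$ and $P'=b\Lambda_4=a^2-d^2$. Equation \eqref{E3} becomes a linear equation for $a',b',e$:
\begin{equation}\label{E3b}
Pb'+P'a'+2\bigl(\gamma a^2+(1-\epsilon)ab-\delta b^2\bigr)e=c^2\Lambda_0+d^2\Lambda_4 .
\end{equation}
If exactly one of $\gamma,\delta$ vanishes, the left side is divisible by $a$ or by $b$ and the right side is not. Five possibilities remain.
\begin{itemize}
\item[(i)] $\epsilon=-1$, $\gamma\delta\ne0$. The three quadrics on the left are independent, so the solutions form an affine plane for each $(\gamma,\delta)$. Call this family $\cA_1$.
\item[(ii)] $\epsilon=1$, $\gamma\delta=4$. Here $\Lambda_4=-8\Lambda_0/\gamma^3$, and \eqref{E3b} reduces to
\[
a(b'+2e/\gamma)-8b(a'+2e/\delta)/\gamma^3=c^2-8d^2/\gamma^3 .
\]
The solutions form an affine three-space for each $\gamma$. Call this family $\cA_3$.
\item[(iii)] $\epsilon=-1$, $\gamma=\delta=0$. Here $e=0$ and $a',b'$ are arbitrary. Call this family $\cA_5$.
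\item[(iv)] $\epsilon=1$, $\gamma=\delta=0$.
\item[(v)] $\epsilon=1$, $\gamma\delta\ne0,4$.
\end{itemize}

To exclude the last two we compute $B$. Since $(\Theta_0,\dots,\Theta_3)=(w+\Lambda_0,-a,0,b)$, we have modulo $F$
\[
m^2B=-m(w+\Lambda_0)F^{(0)}+a(F^{(0)}+mF^{(1)})+m^2bF^{(4)} .
\]
Expanding and using \eqref{nfI} gives the equation of the branch curve:
\begin{equation}\label{branch}
\begin{gathered}
m^2B=a^2v_1^2+b^2v_0^2-T,\qquad T=a(b^2+c^2)+T_1m+b(a^2+d^2)m^2,\\
T_1=\Lambda_0(ab'-c^2)+2ace=2bde-\Lambda_4(a'b-d^2).
\end{gathered}
\end{equation}
At a value of $x$ where $c=\eta b$, $d=\eta a$ and $\Lambda_0=0$, with $\eta=\pm1$, this becomes
\begin{equation}\label{square}
m^2B=(av_1-cv_0)^2 .
\end{equation}
In case (iv) this holds for all $x$. Then $X$ is reducible, so (iv) is not admissible.

There is no vertex over $m=0$ or $m=\infty$, since $a,c$ are independent and so are $b,d$. The vertices are the common zeros $(m,x)$ of
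\[
A=c+em+dm^2,\qquad C=a-b'm+a'm^2-bm^3,
\]
and at a vertex $m^2B=-T$. With $\Delta=ab-cd$ we have the identity
\begin{equation}\label{ident}
(mP+P')\,T=m\Delta^2(\Lambda_0+m\Lambda_4)-PP'C+2(acP'+mbdP)A .
\end{equation}
To check it, use the first expression for $T_1$ in $P'T_1$ and the second in $PT_1$. The terms involving $a',b',e$ then agree, and so do the remaining coefficients of $1,m,m^2,m^3$.

In case (v) the third quadric in \eqref{E3b} is $P/\gamma+P'/\delta$, and $P,P'$ are coprime. So $e$ is arbitrary, and the unique solution is
\[
b'+\frac{2e}\gamma=\Lambda_0+\frac{\Lambda_4}{\gamma^2}-\frac{2b}\delta,\qquad
a'+\frac{2e}\delta=-\Lambda_4-\frac{\Lambda_0}{\delta^2}-\frac{2a}\gamma .
\]
Substitution gives
\[
C-2\Bigl(\frac1\gamma-\frac m\delta\Bigr)A=-(\Lambda_0+m\Lambda_4)\Bigl(\frac1{\gamma^2}+\Bigl(1-\frac2{\gamma\delta}\Bigr)m+\frac{m^2}{\delta^2}\Bigr).
\]
Hence the zeros of $A$ on the irreducible curve $\Lambda_0+m\Lambda_4=0$ are vertices. On this curve $mP+P'=\Lambda_4(b-m^2a)$ has finitely many zeros, and for general $e$ the zeros of $A$ avoid them. By \eqref{ident}, $B$ then vanishes at a vertex. Since admissibility is open, no member of (v) is admissible.

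\subsection*{Case II: the kernel is spanned by $v_0^2$}
Now we may write
\begin{align*}
v_0^2&=am_0^2+a_1m_0m_1+a_2m_1^2,\\
v_0v_1&=m_1w+cm_0^2,\\
v_1^2&=m_0w+p_0m_0^2+p_1m_0m_1+p_2m_1^2,
\end{align*}
with $(a,c)\ne(0,0)$. Besides $GL_2(x)$, there remain the scaling $(m_1,v_0)\mapsto(tm_1,tv_0)$ and the shear $(v_1,m_0)\mapsto(v_1+tv_0,m_0+2tm_1)$, the latter followed by an adjustment of $w$.

Change the sign of $F$ and put $u=2c-a_1$. Then $F_2=m_1^2$ and $F_1=-am_0^3+um_0^2m_1-a_2m_0m_1^2$. Set $\mu=\lambda_0$ and $\nu=\lambda_1$. Equations \eqref{lin} say that $\lambda_k=0$ for $k\ge2$, that $(\Lambda_2,\Lambda_3,\Lambda_4)=(\mu a-\nu u,\nu a,0)$, and that
\begin{align}
a\Lambda_1&=u\Lambda_2-a_2\Lambda_3+\nu(c^2-ap_0),\label{G1}\\
a\Lambda_0&=u\Lambda_1-a_2\Lambda_2+\mu(c^2-ap_0)-\nu(ap_1+a_1p_0),\label{G2}\\
(c^2-ap_0)\Lambda_0&=(ap_1+a_1p_0)\Lambda_1+(ap_2+a_1p_1+a_2p_0)\Lambda_2\notag\\
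&\qquad+(a_1p_2+a_2p_1)\Lambda_3.\label{G3}
\end{align}

Suppose first that $a=0$, so that $c\ne0$. If $\nu\ne0$, then $u^2=c^2$ by \eqref{G1}. If $\nu=0$, then $u\Lambda_1=-\mu c^2$ by \eqref{G2}, and if also $\mu=0$, then $\Lambda_1\ne0$ by \eqref{G3}. In every case $u$, and hence $a_1$, is a multiple of $c$. Then $F\in(m_1,c)^2$ and $\Sigma$ is not normal. Therefore $a\ne0$.

If $c$ and $u$ are multiples of $a$, the point $m=a=0$, $w=-p_0$ is a vertex. By \eqref{B0}, at this vertex
\begin{equation}\label{vert}
B=p_0^2(\Lambda_1-\nu p_0).
\end{equation}

Suppose that $\nu=0$. Since $\Theta\ne0$, we may take $\mu=1$. Then $\Lambda_1=u$ and $a\Lambda_0=u^2+c^2-a(a_2+p_0)$. If $c$ is a multiple of $a$, so is $u$, and \eqref{vert} contradicts (b). So $a,c$ are independent. We use them as coordinates, and $u=\pm ic+\gamma a$. Equation \eqref{G3} prescribes the cubic $c^2a_2+2acp_1+a^2p_2$ in terms of $\gamma$ and $p_0$. This leaves $1+2+(6-4)=5$ parameters, and three moduli after the scaling and the shear.

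Now let $\nu=1$, and use the shear to make $\mu=0$. By \eqref{G1} and \eqref{G2},
\[
h_1=(u^2-c^2)/a\quad\text{and}\quad h_2=(2cp_0+uh_1)/a
\]
are linear forms, and $\Lambda_1=-a_2-p_0-h_1$, $\Lambda_0=-p_1-h_2$. With $j=u-c$, equation \eqref{G3} becomes
\begin{equation}\label{G4}
2\bigl(aj\,p_2+(ap_0+cj)\,p_1+cp_0\,a_2\bigr)=(c^2-ap_0)h_2-a_1p_0(p_0+h_1).
\end{equation}

Assume that $a,c$ are independent, and use them as coordinates. Then $u=\epsilon c+\gamma a$ with $\epsilon=\pm1$, and $p_0=-\gamma c+\pi a$. If $j,p_0$ are independent, the three quadrics $aj$, $ap_0+cj$, $cp_0$ have no common zero. So \eqref{G4} imposes four conditions on $a_2,p_1,p_2$. If $j,p_0$ are dependent but not both zero, it imposes at least three, and $(\gamma,\pi)$ lies on the curve $\gamma^2+(\epsilon-1)\pi=0$. Either way there are at most four parameters, and three moduli after the scaling.

If $j=p_0=0$, then $a_1=c$. The relation $v_0\cdot v_0v_1=v_1\cdot v_0^2$ gives
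\[
cv_0-av_1\equiv m(cv_1-wv_0)\pmod{m^2},
\]
and $v_1\cdot v_0v_1=v_0\cdot v_1^2$ gives $cv_1-wv_0\equiv0\pmod m$. So $(cv_0-av_1)/m_1^2$ is an invariant section of $3K-M$. It is nonzero because $a,c$ have no common zero on a general fibre. Together with $\rho$ it gives $h^0(3K-M)\ge2$, which is impossible since $K\cdot(3K-M)=1$.

Finally assume $c=\gamma a$. Then $u=\delta a$ for some $\delta$. By \eqref{vert}, $a,p_0$ are independent, and we use them as coordinates. Now $h_1=(\delta^2-\gamma^2)a$ and $h_2=2\gamma p_0+\delta h_1$, and \eqref{G4} reads
\[
2(\delta-\gamma)a(p_2+\gamma p_1)+2p_0(p_1+\gamma a_2)=(\gamma^2a-p_0)h_2-(2\gamma-\delta)p_0(p_0+h_1).
\]
If $\delta\ne\gamma$, this determines $p_2$ and the $p_0$-coefficient of $p_1$. The free parameters are $\gamma,\delta,a_2$ and the other coefficient of $p_1$. Call this family $\cB$. If $\delta=\gamma$, both sides are divisible by $p_0$ and the equation determines $p_1$. The free parameters are $\gamma,a_2,p_2$. Call this family $\cB'$.

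\begin{prop}\label{five}
Apart from finitely many families with at most three moduli, every Campedelli double plane belongs to one of the irreducible families $\cA_1,\cA_3,\cA_5,\cB,\cB'$. If one of these has an admissible member, its image in the moduli space is rational of dimension four.
\end{prop}

\begin{proof}
Only the last sentence remains. Each of $\cB,\cB'$ is open in a five-dimensional vector space on which the scaling acts diagonally, so the quotient is rational.

The other three families are four-dimensional, and we divide by the dihedral group. The family $\cA_1$ is an equivariant affine bundle over an open set of the $(\gamma,\delta)$-plane, and $\cA_3$ is one over the curve $\gamma\delta=4$. The family $\cA_5$ is a vector bundle over the plane whose coordinates are the $a$-coefficient of $a'$ and the $b$-coefficient of $b'$. In each case the group acts faithfully on the base, so the bundle descends over an open set of the quotient. That quotient is a unirational curve or surface, hence rational.
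\end{proof}

\section{The torsion group}

In this section we consider Case I. The base scheme $x=0$ of $|2K|$ on $\Sigma$ is given by $m_0m_1w^2=0$. It consists of two reduced points, and $B$ is nonzero there by \eqref{B0} and symmetry. So for admissible data $|2K|$ has four transverse base points.

If there were a class of order two, Riemann--Roch would give a curve $Z$ with $2Z\in|2K|$. It would pass through a base point, which transversality forbids. Hence \emph{the torsion group has odd order in Case I}.

\begin{lemma}\label{crit}
A solution of \eqref{E3b} is admissible if the following hold.
\begin{enumerate}
\item The linear form $\Gamma(k)$ is nonzero for every $k\in\PP^1$.
\item $T$ vanishes at no vertex.
\item The sextic $\Gamma$ is not a square for any $x\ne0$.
\end{enumerate}
In that case no component of $B$ lies in a member of $|2K|$.
\end{lemma}

\begin{proof}
The determinant of $\Phi$ is nonzero at $m=0$. By (1), the kernel of $\Phi$ never contains a square. This gives (a), and shows that the singular fibres of $\Sigma$ are pairs of distinct lines meeting at a vertex. Condition (2) is (b). Near a vertex, $X$ has the form $v_0v_1=h(m)$ in suitable coordinates and $\Sigma$ is its quotient by $v\mapsto-v$, so both have at most rational double points. Elsewhere $\Sigma$ is smooth.

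Let $D$ be the class $2K$ on $\Sigma$. Then $D^2=D\cdot M=2$, so $B\cdot D=2$ and $B^2=-6$. Every member of $|D|$ is a finite double cover of the $m$-line. Suppose that a component $Z$ of $B$ lies in a member. It misses the base points and the vertices, so it is a section of $f$ on which $K$ is trivial. Then $v_0,v_1$ restrict to linear forms in $m$ on $Z$, and $\Gamma=(v_0+kv_1)^2$ is a square, contrary to (3).

Thus $B$ meets every member of $|D|$ in a scheme of length two, and has multiplicity at most two everywhere. If it were not reduced it would be twice a Cartier divisor, which $B^2=-6$ forbids. So $X$ has at most rational double points.
\end{proof}

\begin{prop}\label{odd}
The general members of $\cA_3$ and $\cA_5$ are admissible, with torsion $\Z/3$ and $\Z/5$ respectively.
\end{prop}

\begin{proof}
In $\cA_3$ it suffices to take $\gamma=\delta=2$. Then
\[
c=2a+b,\quad d=a+2b,\quad b'=3a+\theta b-e,\quad a'=3b+\theta a-e,
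\]
with $\theta\in\mathbb{C}$ and $e$ arbitrary.

In both families $a,b,c,d$ are now fixed. For a given $x$ with $ab=0$, the sextic $\Gamma$ has a simple root at $0$ or $\infty$. For any other $x$, it is a square for at most two values of $(a'(x),b'(x),e(x))$, and each value imposes at least two independent conditions on the parameters. Since $x$ moves in $\PP^1$, the general member satisfies (3). Conditions (1) and (2) are open, so one example suffices for them.

In $\cA_5$ take $a'=b'=0$. Then $\Gamma=a(1-2k^5)+b(2k+k^6)$ satisfies (1). The vertices are given by $b=am^2$ and $m^5=1$, and there $T=2ab(b+am^2)\ne0$.

In $\cA_3$ take $\theta=1$ and $e=a$. Then
\[
\Gamma=a(1+4k+2k^2-2k^3+2k^5)+b(2k+k^2+3k^4+4k^5+k^6).
\]
The second polynomial is monic and the first is $1$ modulo $2$, so (1) holds. Here $\Delta=-2(a+b)^2$ and $\Lambda_0+m\Lambda_4=4(a+b)(1-m)$. At $(a,b)=(1,-1)$ the polynomials $A=1+m-m^2$ and $C=1-m-3m^2+m^3$ are coprime. At $m=1$ the forms $A=4a+3b$ and $C=b-a$ are independent. So (2) follows from \eqref{ident}.

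It remains to count the base points of $|3K|$. Put
\[
y_0=(av_1-cv_0)/m_1,\qquad y_1=(bv_0-dv_1)/m_0 .
\]
By \eqref{nfI}, $y_0=-wv_1+ev_0+m(dv_0-a'v_1)$ where $m_0=1$, and there is a symmetric formula for $y_1$. So these are regular sections of $3K$. At $x=m_1=0$ we have $y_0\ne0=y_1$, and the reverse holds at $x=m_0=0$. Hence $\rho m_0,\rho m_1,y_0,y_1$ is a basis of $H^0(3K)$.

At a base point $\rho=0$, so $v\ne0$ and $x\ne0$. Then $y_0=y_1=0$ forces $\Delta(x)=0$. The zeros of $\Delta$ are $a+b=0$ in $\cA_3$, and $a=0$ and $b=0$ in $\cA_5$. At each of them \eqref{square} applies. So on the corresponding member of $|D|$ we have $B=r^2$, where $r=y_0/m_0=-\eta y_1/m_1$ is regular. By Lemma \ref{crit}, $r$ vanishes on no component, and since $B\cdot D=2$ it has exactly one zero. Thus $|3K|$ has one base point in $\cA_3$ and two in $\cA_5$. As the torsion has odd order, the result follows.
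\end{proof}

\section{The Du Val double planes}

We now construct surfaces with torsion of even order; the letters $a,b,c$ take new meanings. Let $m_0,m_1,s,\omega,r$ be coordinates on $\PP(1,1,1,2,2)$. For $\varphi,\theta\in\mathbb{C}$ put
\[
y=s^2,\qquad n=y-m_0^2-\varphi m_0m_1,\qquad \ell=m_0+\theta m_1 .
\]
Let $a,b$ be linear forms and $c$ a quadratic form in the two variables $m_1^2$ and $n$, subject to
\begin{equation}\label{DV}
2\theta c=a(\varphi a-2b).
\end{equation}
Define a surface $\bar Y$ by
\begin{equation}\label{Y}
\begin{aligned}
\omega^2+2s\ell\omega&=2\ell(m_0a+m_1b)+2c+a^2,\\
r^2&=m_0^2a+m_0m_1b+c-m_0s\omega .
\end{aligned}
\end{equation}
It has the involutions $\iota:(s,\omega,r)\mapsto(-s,-\omega,-r)$ and $\sigma:r\mapsto-r$. Put $z=s(\omega+s\ell)$ and
\[
Q=y\ell^2+2\ell(m_0a+m_1b)+2c+a^2,\qquad G=m_0\ell y+m_0^2a+m_0m_1b+c .
\]
The quotient of $\bar Y$ by both involutions is the surface $\Sigma'\subset\PP(1,1,2,3)$ given by $z^2=yQ$. The branch curve $B$ is $G=m_0z$, and it passes through $p=(1:0:1:1)$.

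Near $p$ set $m_0=1$ and $t=m_1$, and give $t$ and $n$ the weights $1$ and $2$. For any $a,b,c$,
\begin{equation}\label{exp}
G^2/y=Q+t(2\theta c+2ab-\varphi a^2)+(\text{terms of weight}\ge6).
\end{equation}
When \eqref{DV} holds we have exactly
\begin{equation}\label{Psi}
G^2-yQ=\Psi+2tc(b+\theta n)+c^2,\qquad \Psi=2\theta\varphi t^2c+t^2b^2+2ac-na^2 .
\end{equation}
So at the two points $p^\pm=(1:0:\pm1:0:0)$ over $p$, the surface $\bar Y$ is $r^2=\Psi/2+(\text{terms of weight}\ge7)$. Let $Y$ be its blow-up at these points with weights $1,2,3$ for $t,n,r$.

Let $\alpha$ be the coefficient of $n$ in $a$, and $\beta$ that of $n^2$ in $c$. The coefficient of $n^3$ in $\Psi$ is $\alpha(2\beta-\alpha)$, and the coefficient of $y^2$ in $Q$ is $\kappa=2\beta+\alpha^2$. Call the parameters \emph{admissible} if $\alpha(2\beta-\alpha)\ne0$, if $\iota$ acts freely on $\bar Y$, and if $Y$ has at most rational double points. These conditions are open. Since $a\ne0$, admissible parameters lie in one of two irreducible six-dimensional sets:
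\[
\cU:\ \theta\ne0,\ \ c=a(\varphi a-2b)/2\theta;\qquad\quad \cV:\ \theta=0,\ \ b=\varphi a/2 .
\]

\begin{prop}\label{even}
For admissible parameters, the minimal resolution of $X'=Y/\iota$ is a numerical Godeaux surface. Its torsion group is $\Z/2$ for $\cU$ and $\Z/4$ for $\cV$. Each of $\cU,\cV$ contains a nonempty open subset of the hypersurface $\kappa=0$ on which the parameters are admissible and $\sigma$ is the hyperelliptic involution of a genus two fibration.
\end{prop}

\begin{proof}
The exceptional curves $E_\pm$ are given by $r^2=\Psi/2$ in $\PP(1,2,3)$, and $E_\pm^2=-1$. If $H$ is the hyperplane class, then $K_Y=H-E_+-E_-$ and $K_Y^2=2$. Since $\iota$ has determinant $-1$, the sections of $jK_{X'}$ are the forms of degree $j$ that have sign $(-1)^j$ under $\iota$ and vanish to order $j$ along $E_\pm$.

For $j=1$ the only candidate is $s$, which is nonzero at $p^\pm$. So $p_g=0$. For $j=2$ the sections $m_1^2$ and $n$ have finitely many common zeros, so $K_{X'}$ is nef, with $K_{X'}^2=1$. Thus we have a numerical Godeaux surface. The cover $Y\to X'$ shows that its torsion has even order.

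Near $p^\pm$, the first equation of \eqref{Y} gives $s\omega=a+tb$ modulo terms of weight at least four. Hence
\[
rm_0,\qquad rm_1,\qquad m_1\omega,\qquad m_0\omega-sa
\]
is a basis of $H^0(3K)$. Up to sign, these restrict on $E_\pm$ to $r$, $0$, $ta$ and $t(b-\varphi a)$. In $\cV$ they all vanish at the point of $E_\pm$ where $a=0$, because $\Psi=0$ there. So the torsion is $\Z/4$.

In $\cU$ we may assume that $a,b$ are independent, and we show that there is no base point. On $E_\pm$ a base point would have $t=r=0$, which is impossible as $\Psi$ contains $n^3$. Where $m_0=m_1=0$ we have $sa=\alpha s^3\ne0$. Any other base point has $r=0$, and there are two cases.
\begin{itemize}
\item If $m_1\ne0$, then $\omega=sa=0$. Since $\iota$ acts freely, $s\ne0$. So $a=0$, and hence $c=0$. Now \eqref{Y} gives $\ell b=m_0b=0$. As $\theta\ne0$, this forces $b=0$, contrary to independence.
\item If $m_1=0$ and $m_0=1$, then $\omega=sa$. The second equation of \eqref{Y} gives $c=na$, and the first then gives $na^2=0$. So the point is $p^\pm$, which has been blown up.
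\end{itemize}
Thus the torsion is $\Z/2$.

For existence take $\varphi=0$ and $a=2n$, and choose
\[
\cU:\ \theta=1,\ b=t^2+n,\ c=-ab;\qquad \cV:\ \theta=0,\ b=0,\ c=t^4+t^2n-2n^2 .
\]
In both cases $\alpha=2$, $\beta=-2$ and $\kappa=0$. So $Q=Q_2y+Q_4$, and $(Q_2,Q_4)$ is respectively
\[
\bigl(5+8t-t^2,\ 2(t^4+t^3+t^2-3t-2)\bigr),\qquad \bigl(5+2t^2,\ 2(t^2-2)(t^2+1)\bigr).
\]
These four polynomials have distinct roots; for the first quartic, reduce modulo $3$. The first equation of \eqref{Y} therefore defines a double plane branched along a reduced quartic which is not a union of concurrent lines. This double plane has at most rational double points.

The curve $B$ has no component in $m_0m_1=0$, and for $m_0=1$ it is isomorphic to $G^2=yQ$. Put $n=\xi t^2$ in \eqref{Psi} and divide by $t^6$. We get
\[
c^2t^2+2c(b+\theta\xi)t+\Psi=0,
\]
where $b,c,\Psi$ are now evaluated at $(t^2,n)=(1,\xi)$. In the two examples $\Psi$ is $1+2\xi-7\xi^2-12\xi^3$ and $4\xi(1+\xi-3\xi^2)$, which is prime to $c$. The discriminant is $4c^2$ times $\xi(2+11\xi+12\xi^2)$ and $-4\xi(1+\xi-3\xi^2)$ respectively. So $B$ is integral of geometric genus one.

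Since $\beta\ne0$, the curve $B$ misses the point $m_0=m_1=0$. Its arithmetic genus is seven, and the weighted blow-up at $p$ lowers this by six. The strict transform is therefore smooth. In particular $B$ misses the singular points of $\Sigma'$, which include the points $y=Q=0$. It follows that $\iota$ acts freely and that $Y$ has at most rational double points.

Finally, consider admissible parameters with $\kappa=0$ for which $Q_2$ has distinct roots. The two base points of the pencil $m_0:m_1$ are nodes of $Y$, and resolving them makes the pencil free. Its general member is a double cover of a conic branched at eight points, so has genus three. The image in $X'$ has genus two, and the quotient of this image by $\sigma$ is rational.
\end{proof}

The next result makes explicit the del Pezzo model of \cite[\S7]{CCM}.

\begin{prop}\label{tri}
Let $\sigma$ be an involution of a numerical Godeaux surface $S$. Then $\sigma$ is the hyperelliptic involution of a genus two fibration, or $S/\sigma$ is birational to an Enriques surface, or $(S,\sigma)$ is given by admissible parameters with $\kappa\ne0$. Admissible parameters with $\kappa\ne0$ are determined by $(S,\sigma)$ up to the scaling of $m_1$.
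\end{prop}

\begin{proof}
By \cite[3.7, 3.9, 3.10, 4.5, 4.11]{CCM}, the quotient $S/\sigma$ has a smooth model $W$ with the following properties. The branch divisor is $B_0+N_1+\dots+N_5$, where the $N_i$ are disjoint $(-2)$-curves that do not meet $B_0$. The class $D=2K_W+B_0$ is nef and pulls back to $2K_S$, with $D^2=2$ and $K_W\cdot D=0$. The class $M=K_W+D$ is nef. Either $W$ is an Enriques surface, or $W$ is rational and $K_W^2$ is $-2$ or $-1$.

If $K_W^2=-2$, then $|M|$ is a free pencil of rational curves with $M\cdot B_0=6$ and $M\cdot N_i=0$. This gives a genus two fibration.

Let $K_W^2=-1$. Then $M^2=1$ and $M\cdot(K_W+M)=0$, and $K_W+M$ is effective by Riemann--Roch and vanishing. Contract $(-1)$-curves orthogonal to $M$ until $K+M$ is nef, and hence trivial. This exhibits $W$ as the blow-up in two points of a weak del Pezzo surface $W_0$ of degree one, with $-K_{W_0}=M$. If $e_1,e_2$ are the exceptional classes, then
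\[
D=2M-e_1-e_2,\qquad B_0=4M-3e_1-3e_2 .
\]
Each $N_i$ is orthogonal to $M$ and to $e_1+e_2$. So it either comes from $W_0$ or has class $\pm(e_1-e_2)$. Since the branch divisor is even, one of them, say $N_5$, has class $e_1-e_2$, and $N_1+\dots+N_4$ is even on $W_0$. Thus we have blown up a point $p$ and a tangent direction at $p$. As $D$ is nef, $p$ lies on no $(-2)$-curve. So it is a smooth point of the anticanonical model $\Sigma'$ of $W_0$, which is a sextic in $\PP(1,1,2,3)$.

The class $Z=M-\frac12(N_1+\dots+N_4)$ is effective by Riemann--Roch. Let $y\in H^0(2M)$ have divisor $2Z+N_1+\dots+N_4$. The members of $|M|$ on $\Sigma'$ are integral. So if $y$ were a quadratic form in a basis $m_0,m_1$ of $H^0(M)$ it would be a square, which its divisor forbids. Hence $y$ can be used as the coordinate of weight two. The curve $y=0$ is double, so $\Sigma'$ is $z^2=yQ$, where $y^2$ occurs in $Q$.

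The class $-K_W=M-e_1-e_2$ is not effective. Indeed, a member would have $\chi(\cO)=0$, and it would be orthogonal to $D$. It would then be contracted to rational singularities on the quotient of the canonical model, which is impossible by Artin's criterion. So $p$ is not the base point of $|M|$, and the member $C=\{m_1=0\}$ through $p$ is smooth at $p$ and transverse to the given direction.

The image $B$ of $B_0$ has an equation $G=b_1z$, with $b_1$ linear in $m$ and $G$ of degree four in $m,y$. Since $B_0$ misses $N_5$, this equation vanishes to order exactly three at $p$ on $C$. If $z(p)=0$, the combinations of $1,y,y^2,z$ vanish on $C$ to orders $0,1,2,4$ only. So $z(p)\ne0$, and $y$ is a local coordinate on $C$. Then $b_1(p)\ne0$, since $G$ is quadratic in $y$.

Take $m_0=b_1$, scale so that $p=(1:0:1:1)$, and choose $\varphi$ so that $n=0$ has the given direction. Then $G$ has the form used above, for unique $\theta,a,b,c$. The function $G-z$ has weighted order six at $p$ and $G+z$ is a unit, so $G^2/y-Q$ has weighted order six. Since $Q$ has weight at most four, \eqref{exp} shows that it is the polynomial $Q$ used above and that \eqref{DV} holds. The coefficient of $n^3$ in $\Psi$ is nonzero.

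The divisor of $y(G-m_0z)/m_0^6$ on $W$ agrees with the branch divisor modulo two. So $S$ is birational to $\bar Y/\iota$. A fixed point of $\iota$ would lie over a point of $B$ with $y=Q=0$. The cover given by $\sqrt y$ is ramified there, so one of $N_1,\dots,N_4$ lies over that point. It would be a component of $B_0$, which is false.

The surface $Y$ is normal, being a local complete intersection that is smooth in codimension one. So $X'$ is the normalization, in the function field of $S$, of the weighted blow-up of $\Sigma'$. That blow-up is obtained from $W$ by contracting $N_5$ and the $(-2)$-curves of $W_0$, all orthogonal to $D$. Hence $S\to X'$ contracts only $(-2)$-curves, and the parameters are admissible.

For uniqueness, start from any admissible parameters with $\kappa\ne0$. The surface $X'/\sigma$ is the weighted blow-up of $\Sigma'$. It is Gorenstein with rational singularities, and on it $K+D$ is the pullback of $\cO(1)$. Therefore $\Sigma'=\operatorname{Proj}\bigoplus_jH^0(W,j(K_W+D))$ depends only on $(S,\sigma)$. So do $B$, the point $p$ with its direction, and the curve $y=0$. The normalizations above then leave only the scaling of $m_1$.
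\end{proof}

\section{The moduli spaces}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{dim} and Proposition \ref{five}, every irreducible component is the closure of one of the families $\cA_1,\cA_3,\cA_5,\cB,\cB'$, and is rational of dimension four. So there are at most five components.

The groups $\Z/3$ and $\Z/5$ occur by Proposition \ref{odd}, and $\Z/2$ and $\Z/4$ occur by Proposition \ref{even}. The trivial group occurs because the Craighero--Gattazzo surface has no torsion and is a Campedelli double plane \cite{DW}. Since the torsion group is locally constant, there are exactly five components, one for each group, and they are disjoint.
\end{proof}

As the torsion has odd order in Case I, the components $\cC_1,\cC_3,\cC_5$ are the closures of $\cA_1,\cA_3,\cA_5$, with branch curve \eqref{branch}. Every Campedelli double plane with torsion $\Z/2$ is a deformation of the surface of \cite{W1} through such double planes.

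\begin{proof}[Proof of Theorem \ref{T2}]
We go through the three cases of Proposition \ref{tri}. The pairs whose quotient is birational to an Enriques surface form an irreducible family of dimension six, with torsion $\Z/4$ on which $\sigma$ acts trivially \cite[3.2, 3.3, 3.5]{MP}.

A genus two fibration has no multiple fibres, so $\Tor S$ injects into the Jacobian of a general fibre. The hyperelliptic involution therefore acts on it by $-1$. By specializing to $\kappa=0$, the same holds throughout the admissible parts of $\cU$ and $\cV$. Thus the torsion group with its action takes exactly the six values in the table. It remains to treat the first five.

The fibration $f$ is defined by the anti-invariant sections $\rho m_0,\rho m_1$ of $3K$. So $\cC_n$ maps injectively to the moduli space of pairs. For odd $n$ its image consists of all pairs with torsion $\Z/n$, and Theorem \ref{T1} applies.

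For $n=2$, every pair comes from $\cC_2$ or from $\cU$. The quotient of $\cU$ by the diagonal action of the scaling is rational of dimension five. By Proposition \ref{tri} it maps birationally onto its image. We show that the closure of this image contains the image of $\cC_2$.

Proposition \ref{even} gives a five-dimensional set of parameters with $\kappa=0$ whose pairs come from $\cC_2$. For a given pair $(X,\sigma)$, the surface $X'$ is one of the finitely many partial resolutions of $X$ dominated by the minimal one. Let $R$ be the divisorial fixed locus of $\sigma$ on $X'$. On $Y$ it has class $2H-3E_+-3E_-$, so $3K_{X'}-R$ pulls back to $H$. Hence $(X',\sigma)$ determines the map $X'\to\Sigma'$, and with it the parameters up to scaling. The five-dimensional set therefore has a four-dimensional image, which is dense in the image of the irreducible variety $\cC_2$.

So the pairs with torsion $\Z/2$ form an irreducible rational variety of dimension five, in which the Campedelli double planes form a divisor. The same argument with $\cV$ and $\cC_4$ treats torsion $\Z/4$ with action $-1$.
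\end{proof}

\end{document}
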